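\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Oalg}{\Omega_{\mathrm{alg}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Bruhat types and minimal uniton numbers]{The Bruhat types of harmonic maps and their minimal uniton numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a harmonic map of finite uniton number into a compact simple Lie group $G$ with arbitrary centre, we characterize all the pieces of the Bruhat decomposition of $\Oalg G$ which carry one of its extended solutions. Together with an explicit family of harmonic spheres, this yields the exact value, with respect to every representation, of the minimal uniton number of $G$ and of each of its symmetric spaces, inner or outer. It also yields the best possible bound in terms of the nilpotent orbit of the derivative. For several groups with non-trivial centre, the exact values are smaller than those found in the literature.
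\end{abstract}

\maketitle

\section{Introduction}

By the work of Uhlenbeck \cite{Uh}, a harmonic map $\varphi$ from the two-sphere into a compact Lie group $G$ comes from an \emph{extended solution} $\Phi$ with values in the group $\Oalg G$ of algebraic loops. Harmonic maps from a Riemann surface $M$ with this property are said to have \emph{finite uniton number}. Since $\Phi$ can be multiplied by any constant loop, the complexity of $\varphi$ with respect to a representation $\rho$ is measured by its \emph{minimal uniton number} $r_\rho(\varphi)$, the least possible difference between the highest and the lowest exponents in the Fourier series of $\rho\circ\Phi$. Its largest value over maps into $G$, or into a symmetric space $N\subset G$, is denoted by $r_\rho(G)$, or $r_\rho(N)$.

For groups with trivial centre, Burstall and Guest \cite{BG} showed that $\Phi$ can be moved into a piece $U_\xi$ of the Bruhat decomposition of $\Oalg G$ indexed by a \emph{canonical element} $\xi=\xi_I$, where $I$ is a set of simple roots. In this way they found the maximal values, with respect to the adjoint representation, for those groups and their inner symmetric spaces. Correia and Pacheco \cite{CPsu,CP} extended the classification to groups with non-trivial centre, where one set $I$ may have many canonical elements, and obtained estimates for other representations by computing the uniton numbers of these elements. Outer symmetric spaces were treated by Eschenburg, Mare and Quast \cite{EMQ} and by Correia and Pacheco \cite{CPout}. For the standard representations of the classical groups, see also \cite{DS,FS,Pa,SW}. The uniton number of a canonical element is, however, only an upper bound for $r_\rho(\varphi)$, because a different constant loop may do better.

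In the present paper we take all the constant loops into account. We attach to $\varphi$ a family $\F(\varphi)$ of sets of simple roots, closed under enlargement and independent of the centre of $G$. We prove that $\varphi$ has an extended solution in $U_\xi$ \emph{if and only if} the support of $\xi$ belongs to $\F(\varphi)$ (Theorem \ref{types}). As a consequence,
$$r_\rho(\varphi)=\min_{I\in\F(\varphi)}R_\rho(I),\qquad R_\rho(I)=\min_\mu r_\rho(\xi_I+\mu),$$
where $\mu$ is zero or minuscule and $\xi_I+\mu$ lies in the integer lattice of $G$. For each $I$ we then exhibit a harmonic sphere whose family consists exactly of the sets containing $I$ (Theorem \ref{model}), and these spheres supply the lower bounds. If $S$ is the set of all simple roots, we obtain
$$r_\rho(G)=R_\rho(S),\qquad r_\rho(N)=\max\{R_\rho(I)\,|\,I\text{ is admissible for }N\}$$
for every $G$, every $\rho$ and every inner or outer symmetric space $N$ of $G$ (Theorems \ref{group} and \ref{sym}). Theorem \ref{nil} gives a similar exact formula when $\varphi^{-1}\varphi_z$ is confined to the closure of a nilpotent orbit.

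These formulas are evaluated in Sections \ref{classical} and \ref{exceptional}. For example, for the lowest dimensional and the adjoint representations of the simply connected groups, we find $16$ and $22$ for $\tilde E_6$, and $30$ and $36$ for $\tilde E_7$. The values $20$, $26$, $32$, $40$ given in Table 3 of \cite{CP} are therefore not attained. (Our references to \cite{CP} are to its arXiv version.)

Three known ideas enter the proofs. The potentials of Dorfmeister, Pedit and Wu \cite{DPW} can be taken nilpotent when the uniton number is finite \cite{BG,DW,Gu}. The general position argument of Lemma \ref{oper} comes from the theory of Miura opers \cite{Fr,FG}. The proof of Theorem \ref{nil} uses a standard argument on orbital varieties \cite{Jo}.

\section{Integer lattices and representations}

We begin with some notation; see \cite{Bo} for the facts on root systems and for the numbering of simple roots.

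Let $G$ be a compact connected simple Lie group with identity $e$, Lie algebra $\g$ and maximal torus $T$. Fix a Weyl chamber, with simple roots $\alpha_i$ indexed by $S=\{1,\ldots,k\}$. We regard roots and weights as real functions on $\sqrt{-1}\,\lt$, and we denote by $H_1,\ldots,H_k$ the basis with $\alpha_i(H_j)=\delta_{ij}$. Let $P$ be the lattice spanned by the $H_i$, and $Q$ the lattice spanned by the simple coroots $\alpha_i^\vee$. The integer lattice
$$\I(G)=\{\xi\in\sqrt{-1}\,\lt\,|\,\exp(2\pi\sqrt{-1}\,\xi)=e\}$$
lies between $Q$ and $P$. It equals $Q$ if $G$ is simply connected and $P$ if $G$ has trivial centre. We write $\I'(G)$ for the set of its dominant elements. The \emph{support} of a dominant element $\xi$ is $\supp\xi=\{i\,|\,\alpha_i(\xi)>0\}$.

Choose root vectors $X_i\in\g_{\alpha_i}$ of unit length. For $I\subseteq S$, set
$$\xi_I=\sum_{i\in I}H_i,\qquad X_I=\sum_{i\in I}X_i,\qquad \n_I=\bigoplus_{\alpha(\xi_I)>0}\g_\alpha,$$
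and put $\delta=\xi_S$ and $\n=\n_S$. Observe that $\n_I\subseteq\n_J$ if $I\subseteq J$.

Write $\xi\leq\xi'$ if $\xi'-\xi$ is a sum of simple coroots. Let $\mathcal M$ be the set formed by $0$ and the \emph{minuscule} elements, that is, those $H_i$ on which the highest root takes the value $1$.

\begin{thm}\cite{St}\label{minus}
Each class in $P/Q$ contains exactly one element $\mu$ of $\mathcal M$, and $\mu\leq\nu$ for every dominant element $\nu$ of that class.
\end{thm}

Let $\rho$ be a finite dimensional representation of $G$, not necessarily irreducible. Define
$$r_\rho(\xi)=\max_\omega\omega(\xi)-\min_\omega\omega(\xi),$$
where $\omega$ runs over the weights of $\rho$. If $\xi$ is dominant, this is the maximum of $(\omega+\omega')(\xi)$ over the highest weights $\omega$ of $\rho$ and $\omega'$ of its dual. Hence, on dominant elements, $r_\rho$ is monotone with respect to $\leq$ and does not decrease when a dominant element is added. It is additive on them if $\rho$ is irreducible.

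\begin{defn}
An element $\xi\in\I'(G)$ is \emph{$I$-reduced} if $\xi-\xi_I\in\mathcal M$. We denote by $R_\rho(I)$ the least value of $r_\rho$ on the $I$-reduced elements.
\end{defn}

By Theorem \ref{minus}, there is one $I$-reduced element in each class of $\I(G)/Q$, so there is only one if $G$ is simply connected. If $\xi_I\in\I(G)$, then $R_\rho(I)=r_\rho(\xi_I)$.

\begin{lem}\label{R}
We have $R_\rho(I)=\min\{r_\rho(\xi)\,|\,\xi\in\I'(G),\ \supp\xi\supseteq I\}$. In particular, $R_\rho(I)\leq R_\rho(J)$ if $I\subseteq J$.
\end{lem}
\begin{proof}
The support of an $I$-reduced element contains $I$. Conversely, if $\supp\xi\supseteq I$, then $\xi-\xi_I$ is dominant, and so $\mu\leq\xi-\xi_I$ for some $\mu\in\mathcal M$. The element $\xi_I+\mu$ lies in $\xi+Q\subseteq\I(G)$. Hence it is $I$-reduced, and $r_\rho(\xi_I+\mu)\leq r_\rho(\xi)$.
\end{proof}

\section{General position in the Bruhat decomposition}

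It is convenient to let formal loops act on $\Oalg G$. Set
$$LG=G^\C\big(\C((\lambda))\big),\qquad L^+G=G^\C\big(\C[[\lambda]]\big),\qquad L^+\g=\g^\C[[\lambda]],$$
and let $o$ be the base point of $LG/L^+G$. Each $\xi\in\I(G)$ defines a homomorphism $\gamma_\xi(\lambda)=\exp(\ln(\lambda)\xi)$, and $\Ad\gamma_\xi$ acts on $\g_\alpha$ as multiplication by $\lambda^{\alpha(\xi)}$. We denote by $\Omega_\xi$ the set of $G$-conjugates of $\gamma_\xi$.

\begin{thm}\cite{BG,PS,Zh}\label{bruhat}
The map $\gamma\mapsto\gamma o$ identifies $\Oalg G$ with $LG/L^+G$. This space is the disjoint union of the orbits $U_\xi=L^+G\,\gamma_\xi o$, with $\xi\in\I'(G)$. Each $U_\xi$ is a smooth variety whose closure is a projective variety made of finitely many orbits. The formula $u_\xi(b\gamma_\xi o)=b(0)\gamma_\xi o$ defines a map $u_\xi:U_\xi\to\Omega_\xi$.
\end{thm}

Applying the first assertion to $g^{-1}o$, we see that each $g\in LG$ can be written as
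\begin{equation}\label{iwa}
g=b\gamma,\qquad b\in L^+G,\quad\gamma\in\Oalg G.
\end{equation}

Let $N^+\subset G^\C$ be the unipotent subgroup with Lie algebra $\n$, and let $B^-$ be the Borel subgroup associated to the negative roots.

\begin{lem}\label{add}
If $\nu,\xi\in\I'(G)$ and $b\in L^+G$ satisfies $b(0)\in N^+B^-$, then $\gamma_\nu b\gamma_\xi o\in U_{\nu+\xi}$.
\end{lem}
\begin{proof}
The product map $N^+\times B^-\to G^\C$ is an open immersion. Hence $b=b_1b_2$, with $b_1\in N^+(\C[[\lambda]])$ and $b_2\in B^-(\C[[\lambda]])$. Since $\nu$ and $\xi$ are dominant, the outer factors in
$$\gamma_\nu b\gamma_\xi=(\gamma_\nu b_1\gamma_\nu^{-1})\,\gamma_{\nu+\xi}\,(\gamma_\xi^{-1}b_2\gamma_\xi)$$
belong to $L^+G$.
\end{proof}

The next lemma is a special case of the fact that a Miura oper is generic on a dense open set. We include the proof.

\begin{lem}\cite{Fr,FG}\label{oper}
For each $a\in G^\C$, we have $a\exp(zX_S)\in N^+B^-$ for all but finitely many $z\in\C$.
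\end{lem}
\begin{proof}
The cells $N^+wB^-$, with $w$ running over representatives of the Weyl group, are locally closed subvarieties which cover $G^\C$. Hence one of them contains the polynomial curve $c(z)=a\exp(zX_S)$ for all but finitely many $z$. At such a point, write $c(z)=nwb$. As $c^{-1}c_z=X_S$ and $c$ is tangent to the cell,
$$\Ad(b)X_S\in\Ad(w^{-1})\n+\mathfrak b^-.$$
On the other hand, $\Ad(b)X_S\equiv\sum c_iX_i$ modulo $\mathfrak b^-$, with all $c_i\neq0$. Therefore $w\alpha_i$ is positive for every $i$, and $w$ is trivial in the Weyl group.
\end{proof}

\section{Harmonic maps and their types}

\subsection{Extended solutions}
Let $M$ be a connected Riemann surface. An \emph{extended solution} of a harmonic map $\varphi:M\to G$ is a map $\Phi:M\to\Omega G$ such that, in local coordinates,
\begin{equation}\label{ext}
\Phi^{-1}\Phi_z=\tfrac12(1-\lambda^{-1})\varphi^{-1}\varphi_z.
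\end{equation}
Then $\Phi_{-1}$ is a left translate of $\varphi$, and $\Phi$ is unique up to left multiplication by a constant loop. From now on, all harmonic maps have finite uniton number, and all extended solutions take values in $\Oalg G$, with bounded degree.

\begin{thm}\cite{BG,Se}\label{basic}
A smooth map $\Phi$, written locally as $\Phi o=\Psi o$, is an extended solution if and only if $\lambda\Psi^{-1}\Psi_z$ and $\Psi^{-1}\Psi_{\bar z}$ take values in $L^+\g$. In this case $\Phi$ is holomorphic and, off a discrete subset of $M$, takes values in a single $U_\xi$.
\end{thm}

We call $\xi$ the \emph{type} of $\Phi$. It can be read on any non-empty open subset of $M$.

Following \cite{CP}, if $\rho\circ\Phi=\sum_{i=s}^r\zeta_i\lambda^i$ with $\zeta_s,\zeta_r\not\equiv0$, we set $r_\rho(\Phi)=r-s$ and
$$r_\rho(\varphi)=\min\{r_\rho(\gamma\Phi)\,|\,\gamma\in\Oalg G\}.$$
If $N$ is $G$ or a totally geodesic submanifold of $G$, then $r_\rho(N)$ is the maximum of $r_\rho(\varphi)$ over all $M$ and all $\varphi:M\to N$. The following formula is proved in \cite{CP} for irreducible representations, and the argument is the same in general.

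\begin{lem}\label{un}
If $\Phi$ has type $\xi$, then $r_\rho(\Phi)=r_\rho(\xi)$.
\end{lem}
\begin{proof}
Multiplication on either side by $L^+G$ does not change the lowest exponent of $\lambda$. So, for a loop $\gamma$ in $U_\xi$, the lowest exponents in $\rho(\gamma)$ and $\rho(\gamma)^{-1}$ are $\min\omega(\xi)$ and $-\max\omega(\xi)$. We may assume that $\rho$ is unitary. Then $\rho(\gamma)^{-1}=\rho(\gamma)^*$ on $S^1$, and the highest exponent in $\rho(\gamma)$ is $\max\omega(\xi)$. Finally, a coefficient $\zeta_i$ which vanishes off a discrete set vanishes everywhere.
\end{proof}

\subsection{Nilpotent potentials}
Let $(U,z)$ be a coordinate disc in $M$ and let $\eta:U\to\n$ be holomorphic. We denote by $F_\eta$ the holomorphic solution of
$$F^{-1}F_z=\lambda^{-1}\eta,\qquad F|_{z=0}=e.$$
Since $\n$ is strictly triangular in a faithful representation, the Picard iteration terminates. Thus $F_\eta$ is a polynomial in $\lambda^{-1}$ with constant term $e$.

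\begin{defn}
We say that $\eta$ is a \emph{potential} of $\varphi$ if $\Phi o=gF_\eta o$ on $U$ for some constant $g\in LG$. We denote by $\F(\varphi)$ the family of all $I\subseteq S$ such that $\varphi$ has, on some disc, a potential with values in $\n_I$.
\end{defn}

This does not depend on the choice of $\Phi$. If $I\in\F(\varphi)$ and $J\supseteq I$, then $J\in\F(\varphi)$. Writing $\Phi=gF_\eta b$, with $b$ taking values in $L^+G$, and comparing the coefficients of $\lambda^{-1}$ in \eqref{ext}, we get
\begin{equation}\label{der}
\varphi^{-1}\varphi_z=-2\,\Ad\big(b|_{\lambda=0}\big)^{-1}\eta.
\end{equation}

The existence of nilpotent potentials is known \cite{BG,DW,Gu}. We need it in the following form.

\begin{lem}\label{pot}
Take $g\in LG$, $p\in M$ and $\xi\in\I'(G)$. Suppose that $g\Phi o$ takes values in $U_\xi$ near $p$ and that $g\Phi(p)o=\gamma_\xi o$. Then $g\Phi o=\gamma_\xi F_\eta o$ on a disc centred at $p$, for some $\eta$ with values in $\n_{\supp\xi}$.
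\end{lem}
\begin{proof}
Set $I=\supp\xi$ and
$$\mathfrak v=\bigoplus_{\alpha>0}\ \bigoplus_{1\leq j\leq\alpha(\xi)}\lambda^{-j}\g_\alpha\ \subseteq\ \lambda^{-1}\n_I[\lambda^{-1}].$$
The space $\Ad(\gamma_\xi)\mathfrak v$ is a complement in $L^+\g$ of the isotropy algebra $L^+\g\cap\Ad(\gamma_\xi)L^+\g$ of $\gamma_\xi o$. Hence $Y\mapsto\gamma_\xi\exp(Y)o$ is a holomorphic chart of $U_\xi$ near $Y=0$. Near $p$ we can therefore write $g\Phi o=\gamma_\xi Fo$, where $F=\exp Y$ and $Y$ is a holomorphic map into $\mathfrak v$ vanishing at $p$.

Now $F^{-1}F_z$ takes values in the Lie algebra $\lambda^{-1}\n_I[\lambda^{-1}]$. By Theorem \ref{basic}, it also takes values in $\lambda^{-1}L^+\g$. The intersection of these two spaces is $\lambda^{-1}\n_I$.
\end{proof}

\subsection{Classification of the types}

\begin{thm}\label{types}
Let $\varphi:M\to G$ be a harmonic map of finite uniton number and let $\xi\in\I'(G)$. Then $\varphi$ has an extended solution of type $\xi$ if and only if $\supp\xi\in\F(\varphi)$. The family $\F(\varphi)$ contains $S$ and coincides with $\F(\Ad\varphi)$. For every representation $\rho$ of $G$,
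\begin{equation}\label{formula}
r_\rho(\varphi)=\min_{I\in\F(\varphi)}R_\rho(I).
\end{equation}
\end{thm}
\begin{proof}
Suppose that $\Phi$ has type $\xi$. Take $p$ outside the exceptional discrete set and $g\in L^+G$ with $g\Phi(p)o=\gamma_\xi o$. By Lemma \ref{pot}, $\supp\xi\in\F(\varphi)$. In particular, $\F(\varphi)$ is not empty, and so it contains $S$.

Conversely, suppose that $\Phi o=gF_\eta o$ on $U$, with $\eta$ taking values in $\n_{\supp\xi}$. The map $K=\gamma_\xi F_\eta\gamma_\xi^{-1}$ satisfies
$$K^{-1}K_z=\lambda^{-1}\Ad(\gamma_\xi)\eta,\qquad K|_{z=0}=e.$$
Every root of $\n_{\supp\xi}$ has $\alpha(\xi)\geq1$, so $K^{-1}K_z$ takes values in $\n[\lambda]$. Hence $K$ takes values in $L^+G$, and
$$\gamma_\xi g^{-1}\Phi o=K\gamma_\xi o\in U_\xi\quad\text{on }U.$$
Write $\gamma_\xi g^{-1}=b\gamma$ as in \eqref{iwa}. Then $\gamma\Phi$ has type $\xi$. Formula \eqref{formula} now follows from Lemmas \ref{R} and \ref{un}.

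Clearly, a potential of $\varphi$ is a potential of $\Ad\varphi$. Conversely, suppose that $(\Ad\Phi)o=g(\Ad F_\eta)o$ on $U$. We may assume that $\Phi|_{z=0}=e$, so that $g\in L^+\Ad G$. Then $g=g(0)\exp Z$ with $Z\in\lambda L^+\g$, and $g$ lifts to some $\tilde g\in L^+G$. Since $\Omega G\to\Omega\Ad G$ is injective, $\Phi o=\tilde gF_\eta o$.
\end{proof}

\begin{rem}
The normalization theorem of \cite{BG,CPg2}, on which \cite{CP} is based, lowers the coefficients of $\xi$ and keeps its support. Theorem \ref{types} also allows the support to grow. This can lower the uniton number when the centre is not trivial. For instance, the canonical elements $2H_3$ and $H_2+2H_3$ of $Spin(7)$ have uniton numbers $6$ and $8$ in the spinor representation. They can always be replaced by $H_1+H_3$ and $H_1+H_2+H_3$, whose uniton numbers are $4$ and $6$.
\end{rem}

\subsection{Extremal harmonic spheres}
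For $I\subseteq S$ and $z\in\C$, define
\begin{equation}\label{WI}
\Phi_I(z)o=\exp\big(z(\lambda^{-1}X_I+X_{S\setminus I})\big)o.
\end{equation}

\begin{thm}\label{model}
The map $\Phi_I$ extends to an extended solution on $S^2$. The corresponding harmonic map $\varphi_I=(\Phi_I)_{-1}:S^2\to G$ satisfies
$$\F(\varphi_I)=\{J\,|\,I\subseteq J\subseteq S\}.$$
In particular, $r_\rho(\varphi_I)=R_\rho(I)$ for every $\rho$. Moreover, $\varphi_I^{-1}(\varphi_I)_z$ is conjugate to $X_I$ under $G^\C$ at each point of $\C$.
\end{thm}
\begin{proof}
By Theorem \ref{basic}, $\Phi_I$ is an extended solution on $\C$. The exponential in \eqref{WI} is a polynomial in $z$ and $\lambda^{-1}$, so $\Phi_I$ is a morphism from $\C$ into a projective variety. It therefore extends holomorphically to $S^2$, and the extension is an extended solution by continuity.

The map $\eta(z)=\Ad(\exp zX_{S\setminus I})X_I$ takes values in $\n_I$, and
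$$F_\eta=\exp\big(z(\lambda^{-1}X_I+X_{S\setminus I})\big)\exp(-zX_{S\setminus I}).$$
Hence $\eta$ is a potential of $\varphi_I$ and $I\in\F(\varphi_I)$. The last assertion follows from \eqref{der}, because nilpotent orbits are stable under multiplication by non-zero scalars.

By Theorem \ref{types}, it remains to show that, for every $\gamma\in\Oalg G$, the support of the type of $\gamma\Phi_I$ contains $I$. The projection onto $\Ad G$ preserves types, so we may assume that $G$ has trivial centre. Then $\gamma_{\xi_I}\in LG$ and
$$\Phi_I(z)o=\gamma_{\xi_I}^{-1}\exp(zX_S)\gamma_{\xi_I}o.$$
Write $\gamma\gamma_{\xi_I}^{-1}=a\gamma_\nu b$, with $a,b\in L^+G$ and $\nu$ dominant. By Lemmas \ref{oper} and \ref{add},
$$\gamma\Phi_I(z)o=a\gamma_\nu\big(b\exp(zX_S)\big)\gamma_{\xi_I}o\in U_{\nu+\xi_I}$$
for all but finitely many $z$. Thus $\gamma\Phi_I$ has type $\nu+\xi_I$, whose support contains $I$.
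\end{proof}

\begin{thm}\label{group}
Let $\xi\in\I'(G)$. Every harmonic map of finite uniton number into $G$ has an extended solution of type $\xi$ if and only if $\xi$ is regular. For every representation $\rho$ of $G$,
$$r_\rho(G)=R_\rho(S)=\min\{r_\rho(\delta+\mu)\,|\,\mu\in\mathcal M,\ \delta+\mu\in\I(G)\},$$
and this value is attained by the harmonic sphere $\varphi_S$.
\end{thm}
\begin{proof}
The element $\xi$ is regular precisely when $\supp\xi=S$. We have $S\in\F(\varphi)$ for every $\varphi$, and $\F(\varphi_S)=\{S\}$. Now apply Theorem \ref{types}.
\end{proof}

When $G$ has trivial centre and $\rho$ is the adjoint representation, the value of $r_\rho(G)$ is due to Burstall and Guest, who proved its sharpness in Proposition 4.7 of \cite{BG}. Their uniton number is half of ours.

\begin{eg}
The family $\F(\varphi)$ need not have a least element. In $SU(3)$, the vectors $X_1$ and $X_2$ are conjugate. Hence the family of the non-constant harmonic sphere defined by $\exp(z\lambda^{-1}X_1)o$ is $\{\{1\},\{2\},\{1,2\}\}$.
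\end{eg}

\subsection{The nilpotent orbit of the derivative}
By \eqref{der} and real analyticity, $\varphi^{-1}\varphi_z$ is nilpotent at every point. Let $\mathcal C\subset\g^\C$ be a non-empty closed union of nilpotent orbits, for example the closure of one orbit. Such a set is an algebraic cone.

\begin{thm}\label{nil}
If $\varphi^{-1}\varphi_z$ takes values in $\mathcal C$, then $\F(\varphi)$ contains a set $I$ with $X_I\in\mathcal C$. For every $\rho$, the largest value of $r_\rho(\varphi)$ among such maps is
$$\max\{R_\rho(I)\,|\,X_I\in\mathcal C\}.$$
\end{thm}
\begin{proof}
By \eqref{der}, a potential $\eta$ of $\varphi$ takes values in $\mathcal C\cap\n$. Being holomorphic on a disc, it takes values in one irreducible component $V$ of this variety. For $Y\in\n$, let $y_i$ be the coefficient of $X_i$ in its root space decomposition. Let $I$ be the set of those $i$ for which $y_i$ does not vanish identically on $V$.

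Since $V$ is irreducible, some $Y\in V$ has $y_i\neq0$ for all $i\in I$. Then $\mathcal C$ contains
$$\lim_{t\to0}t^{-1}\Ad\big(\exp(\ln(t)\delta)\big)Y=\sum_{i\in I}y_iX_i,$$
which is conjugate to $X_I$ under $T^\C$. Hence $X_I\in\mathcal C$.

Take $j\notin I$. Then $V\subseteq\n_{S\setminus\{j\}}$. This subspace of $\n$ is stable under the connected group $G_j$ with Lie algebra $\g_{-\alpha_j}\oplus\lt^\C\oplus\g_{\alpha_j}$. So $\Ad(G_j)V$ is an irreducible subset of $\mathcal C\cap\n$ containing $V$, and it must be equal to $V$. It follows that $V$ is stable under the Levi subgroup generated by these $G_j$. If $w$ represents the longest element of its Weyl group, we obtain $V\subseteq\n\cap\Ad(w)\n=\n_I$. Hence $I\in\F(\varphi)$.

The upper bound now follows from \eqref{formula}, and it is attained by one of the spheres $\varphi_I$ of Theorem \ref{model}.
\end{proof}

\section{Inner and outer symmetric spaces}

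Let $\sigma$ be an involution of $G$, extended holomorphically to $G^\C$. The Cartan embedding identifies $G/G^\sigma$ with the totally geodesic submanifold
$$N_\sigma=\{g\sigma(g)^{-1}\,|\,g\in G\},$$
which is the connected component of $e$ in $\{x\,|\,\sigma(x)=x^{-1}\}$. The components of $\sqrt e$ considered in \cite{BG,CP} are left translates of the spaces $N_\sigma$ with $\sigma$ inner, and left translations do not change $r_\rho$.

\begin{defn}
A set $I\subseteq S$ is \emph{admissible} for $N_\sigma$ if there are a maximal torus and a Weyl chamber, both preserved by $\sigma$, with respect to which
$$I=\{i\,|\,\sigma\text{ is not the identity on }\g_{\alpha_i}\}.$$
\end{defn}

Here the simple roots of different chambers are identified by conjugation in $G$, which does not affect $\F(\varphi)$. In the situation of the definition, $\sigma$ induces a permutation $\epsilon$ of $S$, and the root vectors can be chosen so that
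\begin{equation}\label{sigmaX}
\sigma X_i=-X_{\epsilon(i)}\quad(i\in I),\qquad\sigma X_i=X_i\quad(i\notin I).
\end{equation}
Let $\sigma_\epsilon$ be the diagram automorphism $X_i\mapsto X_{\epsilon(i)}$, which is the identity in the inner case. Then $I$ is admissible if and only if it contains the indices moved by $\epsilon$ and $\sigma$ is conjugate under $\Ad G$ to
\begin{equation}\label{sigmaI}
\sigma_I=\Ad\big(\exp(\pi\sqrt{-1}\,\xi_I)\big)\circ\sigma_\epsilon.
\end{equation}

Define an involution of $LG$ by $\hat\sigma(g)(\lambda)=\sigma(g(-\lambda))$. It also acts on $LG/L^+G$. The following lemma is a variant of the descriptions of its fixed set in \cite{BG,CPout,EMQ}.

\begin{lem}\label{fix}
Each fixed point $x$ of $\hat\sigma$ in $LG/L^+G$ has the form $x=h\kappa o$, where $h\in L^+G$ is fixed by $\hat\sigma$ and $\kappa:S^1\to G^\sigma$ is a homomorphism.
\end{lem}
\begin{proof}
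By Theorem \ref{bruhat}, $x=b\kappa o$, where $b\in L^+G$, $b(0)=e$ and $\kappa:S^1\to G$ is a homomorphism. Moreover, $\kappa=u_\xi(x)$ is determined by $x$. Since we also have $x=\hat\sigma(b)(\sigma\circ\kappa)o$, it follows that $\sigma\circ\kappa=\kappa$ and that $c=b^{-1}\hat\sigma(b)$ fixes $\kappa o$.

Write $c=\exp Z$, with $Z\in\lambda L^+\g$. From $\hat\sigma(c)=c^{-1}$ we get $\hat\sigma Z=-Z$. In a faithful representation, the coefficient of each negative power of $\lambda$ in $\kappa^{-1}\exp(tZ)\kappa$ is a polynomial in $t$ which vanishes on $\Z$. Hence $\exp(tZ)$ fixes $\kappa o$ for all $t$. The loop $h=b\exp(Z/2)$ satisfies $h\kappa o=x$ and $\hat\sigma(h)=bc\exp(-Z/2)=h$.
\end{proof}

\begin{thm}\label{sym}
Let $\sigma$ be an involution of $G$, inner or outer.
\begin{itemize}
\item[a)] If $\varphi:M\to N_\sigma$ is harmonic of finite uniton number, then $\F(\varphi)$ contains an admissible set.
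\item[b)] If $I$ is admissible, there is a harmonic sphere $\varphi:S^2\to N_\sigma$ with $\F(\varphi)=\{J\,|\,J\supseteq I\}$.
\end{itemize}
Consequently, for every representation $\rho$ of $G$,
$$r_\rho(N_\sigma)=\max\{R_\rho(I)\,|\,I\text{ is admissible for }N_\sigma\}.$$
\end{thm}
\begin{proof}
a) Fix $q\in M$, and choose a point $p$ near which $\Phi(q)^{-1}\Phi$ takes values in a single orbit $U_\xi$. Write $\varphi(p)=a\sigma(a)^{-1}$. Replacing $\varphi$ by $a^{-1}\varphi\sigma(a)$ only conjugates the extended solutions by an element of $G$. So we may assume that $\varphi(p)=e$. We choose $\Phi$ with $\Phi(p)=e$, and then $\Phi_{-1}=\varphi$.

By \eqref{ext}, $\Phi_{-\lambda}\varphi^{-1}$ is an extended solution of $\varphi^{-1}$. Hence $\sigma(\Phi_{-\lambda}\varphi^{-1})$ is an extended solution of $\sigma(\varphi^{-1})=\varphi$. It equals $e$ at $p$, and so it coincides with $\Phi$. This means that $\Phi o$ takes values in the fixed set of $\hat\sigma$.

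By Lemma \ref{fix}, we can write $\Phi(q)=h\gamma_\zeta^{-1}b$. Here $h,b\in L^+G$, $\hat\sigma(h)=h$, and $\gamma_\zeta$ is a homomorphism into $G^\sigma$ with generator $\zeta\in\sqrt{-1}\,\g^\sigma$. Take a maximal abelian subalgebra $\lt_0$ of $\g^\sigma$ containing $\sqrt{-1}\,\zeta$. Its centralizer $\lt$ is a maximal abelian subalgebra of $\g$ \cite[Ch.~X, \S5]{He}. Thus $\sqrt{-1}\,\lt_0$ contains regular elements arbitrarily close to $\zeta$. The chamber of a sufficiently close one is preserved by $\sigma$ and makes $\zeta$ dominant. We work with this torus and this chamber, and we let $I$ be the corresponding admissible set.

Near $p$, the map $\gamma_\zeta h^{-1}\Phi o=b\,\Phi(q)^{-1}\Phi o$ takes values in a single orbit, and its value at $p$ is $\gamma_\zeta o$. Lemma \ref{pot} gives a potential $\eta$ with
$$h^{-1}\Phi o=F_\eta o.$$
The left-hand side is fixed by $\hat\sigma$, so $F_\eta^{-1}\hat\sigma(F_\eta)$ takes values in $L^+G$. This product is also a polynomial in $\lambda^{-1}$ with constant term $e$. Hence $\hat\sigma(F_\eta)=F_\eta$, which gives $\sigma\eta=-\eta$.

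Finally, $\n=\n_I\oplus\n'$, where $\n'$ is the Lie algebra generated by the $X_i$ with $i\notin I$. The involution $\sigma$ preserves $\n_I$ and is the identity on $\n'$. Therefore $\eta$ takes values in $\n_I$, and $I\in\F(\varphi)$.

b) Construct $\Phi_I$ with root vectors satisfying \eqref{sigmaX}. Then $\hat\sigma$ fixes $\lambda^{-1}X_I+X_{S\setminus I}$, and hence it fixes $\Phi_Io$. In terms of based loops,
$$\sigma\big((\Phi_I)_{-\lambda}\big)\sigma(\varphi_I)^{-1}=(\Phi_I)_\lambda.$$
At $\lambda=-1$ this reads $\sigma(\varphi_I)^{-1}=\varphi_I$. Since $\varphi_I(0)=e$, the map $\varphi_I$ takes values in $N_\sigma$. Its family is given by Theorem \ref{model}.

The last assertion follows from a), b) and \eqref{formula}.
\end{proof}

In particular, if $S$ is admissible, then $r_\rho(N_\sigma)=r_\rho(G)$ for every $\rho$.

\section{Minimal uniton numbers for the classical Lie algebras}\label{classical}

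For the algebras of types $B$, $C$ and $D$, we write elements of $\sqrt{-1}\,\lt$ in the usual coordinates $(a_1,\ldots,a_k)$. We denote by $\rho_1$ the standard representation.

\subsection{The groups}

\begin{thm}
Let $G$ have a classical Lie algebra and let $\rho$ be irreducible. Then $r_\rho(G)=r_\rho(\delta)+r_\rho(\mu)$, where $\mu=0$ except in the following cases:
\begin{itemize}
\item[a)] $G=SU(n)/\Z_d$, with $n$ even and $d$ odd, where $\mu=H_{n/(2d)}$;
\item[b)] $G=Sp(k)$, where $\mu=H_k$;
\item[c)] $G=Spin(n)$, with $n\equiv3,4,5,6\pmod8$, where $\mu=H_1$;
\item[d)] $G$ is the half-spin group with $\I(G)=Q+\Z H_k$ and $k\equiv2\pmod4$, where $\mu$ is whichever of $H_1$ and $H_{k-1}$ has the smaller value of $r_\rho$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{group}, we must minimize $r_\rho(\mu)$ over those $\mu\in\mathcal M$ with $\delta+\mu\in\I(G)$.

For $A_{n-1}$, the map $H_j\mapsto j$ identifies $P/Q$ with $\Z_n$, and $\I(G)/Q$ is the subgroup of order $d$. The class of $\delta$ is $0$ for $n$ odd and $n/2$ for $n$ even. So $\delta\notin\I(G)$ exactly in case a). The candidates are then the $H_j$ with $j$ an odd multiple of $n/(2d)$. The function $j\mapsto r_\rho(H_j)$ is invariant under $j\mapsto n-j$. It is concave because $2H_j-H_{j-1}-H_{j+1}=\alpha_j^\vee$. Hence the smallest candidate gives the minimum.

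For $C_k$, we have $Q=\Z^k$ and $\delta=(k-\frac12,\ldots,\frac12)\equiv H_k$ modulo $Q$.

For $B_k$ and $D_k$, the lattice $Q$ consists of the integer vectors with even sum, and $\delta$ is $(k,\ldots,1)$ and $(k-1,\ldots,0)$, respectively. Thus, for $\mathfrak{so}(n)$, we have $\delta\equiv H_1$ if $n\equiv3,4,5,6\pmod8$, and $\delta\in Q$ otherwise. The lattices which do not contain $H_1$ are those of the spin and half-spin groups. In case d), the elements of $\mathcal M$ in $H_1+\I(G)$ are $H_1$ and $H_{k-1}$.
\end{proof}

\begin{eg}
For the spinor representation $\rho$ we obtain
$$r_\rho\big(Spin(2k+1)\big)=2\Big\lceil\frac{k(k+1)}4\Big\rceil.$$
If $k\equiv1\pmod4$, the uniton number of the canonical element $\delta+H_k$ of \cite{CP} exceeds this value by $k-1$.
\end{eg}

For the standard representation, the definition of $R_{\rho_1}$ gives the following values.
\begin{itemize}
\item For $SU(n)$, $R_{\rho_1}(I)=|I|$ if $n$ divides $\sum_{i\in I}i$, and $R_{\rho_1}(I)=|I|+1$ otherwise.
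\item For $SO(2k+1)$ and $Sp(k)$, $R_{\rho_1}(I)=2|I|$.
\item For $SO(2k)$, $R_{\rho_1}(I)=2|I|-2$ if $\{k-1,k\}\subseteq I$, and $R_{\rho_1}(I)=2|I|$ otherwise.
\end{itemize}

\begin{prop}
Suppose that the matrix $\varphi^{-1}\varphi_z$ has rank at most $s$ everywhere. Then $r_{\rho_1}(\varphi)$ is at most $s+1$ for $SU(n)$, at most $s$ for $SO(n)$, and at most $2\lceil s/2\rceil$ for $Sp(k)$.
\end{prop}
\begin{proof}
By Theorem \ref{nil}, $\F(\varphi)$ contains a set $I$ such that $X_I$ has rank at most $s$. In a basis of weight vectors one sees that this rank is $|I|$ for $SU(n)$, $R_{\rho_1}(I)$ for $SO(n)$, and $2|I|-|I\cap\{k\}|$ for $Sp(k)$.
\end{proof}

For the unitary group, estimates of this kind go back to Dong and Shen \cite{DS}.

\subsection{The symmetric spaces}

\begin{thm}
With respect to the standard representation, the minimal uniton numbers of the classical symmetric spaces are those of Table \ref{t1}. Moreover, for every representation $\rho$ of $SO(n)$ or $Sp(n)$, we have $r_\rho(N)=r_\rho(a_1,\ldots,a_k)$, where
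\begin{align*}
a_j&=\min\{m,\lceil n/2\rceil-j\}&&\text{for }N=G_m(\R^n),\\
a_j&=\min\{2m,n-j\}&&\text{for }N=G_m(\mathbb H^n).
\end{align*}
\end{thm}

\begin{table}[!htb]
\begin{tabular}{c|c|c}
$N$&$G$&$r_{\rho_1}(N)$\\\hline
$G_m(\C^n)$&$SU(n)$&$\min\{2m+1,\,2\lfloor n/2\rfloor\}$\\
$SU(n)/SO(n)$&$SU(n)$&$2\lfloor n/2\rfloor$\\
$SU(2n)/Sp(n)$&$SU(2n)$&$2n-2$\\\hline
$G_m(\R^n)$&$SO(n)$&$2\min\{m,\,\lceil n/2\rceil-1\}$\\
$SO(2n)/U(n)$&$SO(2n)$&$2n-2$\\\hline
$G_m(\mathbb H^n)$&$Sp(n)$&$2\min\{2m,\,n-1\}$\\
$Sp(n)/U(n)$&$Sp(n)$&$2n$
\end{tabular}
\vspace{.10in}
\caption{Classical symmetric spaces ($G$ simple, $2\leq2m\leq n$).}\label{t1}
\end{table}

\begin{proof}
We apply Theorem \ref{sym} and the description \eqref{sigmaI} of the admissible sets.

\emph{Complex Grassmannians.} The $|I|+1$ eigenspaces of $\xi_I$ lie alternately in the two eigenspaces of $\exp(\pi\sqrt{-1}\,\xi_I)$. Hence an admissible set has $|I|\leq2m$, and $R_{\rho_1}(I)\leq2m+1$. If $2m\geq n-1$, then $S$ is admissible. Otherwise both $\{1,\ldots,2m\}$ and $\{1,\ldots,2m-2,2m,2m+1\}$ are admissible. Their sums differ by $2$ and $n\geq4$, so one of them has $R_{\rho_1}=2m+1$.

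\emph{Outer involutions of $SU(n)$.} If $n$ is odd, $\epsilon$ fixes no index, and $S$ is the only admissible set. For $SU(2n)$ the candidates are $S\setminus\{n\}$ and $S$. After rescaling the root vectors, the first gives $\sigma_\epsilon$, whose fixed group is $Sp(n)$. The second must therefore give $SO(2n)$. Note that the sum of the elements of $S\setminus\{n\}$ is $2n(n-1)$.

\emph{Real Grassmannians.} If $I$ is admissible, the eigenvalues of $\xi_I$ on $\C^n$ are all the integers from $-s$ to $s$, for some $s$. The involution $\sigma_I$ is conjugation by the map which acts as $(-1)^j$ on the $j$-eigenspace, with one exception: in the outer case ($n$ even and $m$ odd), the kernel of $\xi_I$ is a plane, on which the map is a reflection. Both eigenspaces of this map have dimension at least $s$, so $s\leq m$. The coordinates of $\xi_I$ are also at most those of $\delta$. Hence they are at most the stated $a_j$.

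The vector $(a_j)$ is itself of the form $\xi_I$. If $2m<n$, the eigenspace with sign $(-1)^{m-1}$ has dimension $m$. If $2m=n$, both eigenspaces do. So this $I$ is admissible. It maximizes $r_\rho$ because dominant weights have non-negative coordinates, except possibly the last one for $n$ even, and in that case the last coordinate of every admissible $\xi_I$ is zero.

\emph{Quaternionic Grassmannians.} Here $n\notin I$, and the coordinates of $\xi_I$ take all the values $0,\ldots,s$. Exactly $m$ of the coordinates have one of the two parities, so $s\leq2m$. The $j$th coordinate is also at most $n-j$. The stated vector $(a_j)$ has exactly $m$ odd coordinates, and so it comes from an admissible set. We conclude as before.

\emph{The remaining spaces.} The set $S$ is admissible for $Sp(n)/U(n)$. At least one of $S\setminus\{n-1\}$ and $S\setminus\{n\}$ is admissible for $SO(2n)/U(n)$, and both have $R_{\rho_1}=2n-2=R_{\rho_1}(S)$.
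\end{proof}

\begin{rem}
For $n$ odd, this shows that the estimate $r_{\rho_1}(G_m(\R^n))\leq2m$ of \cite{CP,SW} is sharp. The estimate $r_{\rho_1}(G_m(\mathbb H^n))\leq4m$ of \cite{CP,Pa} is sharp exactly when $2m<n$. For $m$ and $n$ even, the value $2(m-1)$ stated in \cite{CP} for $G_m(\R^n)$ holds only when $2m=n$.
\end{rem}

\section{Minimal uniton numbers for the exceptional Lie algebras}\label{exceptional}

Let $\tilde G$ be the simply connected group of an exceptional Lie algebra. Let $\rho_L$ be a non-trivial representation of lowest dimension and $\rho_A$ the adjoint representation. The values of $r_\rho$ on $H_1,\ldots,H_k$ are read from the tables in \cite{Bo}:
$$\begin{array}{c|c|c}
&\rho_L&\rho_A\\\hline
\g_2&4,2&6,4\\
\mathfrak f_4&2,4,6,4&4,6,8,4\\
\mathfrak e_6&2,2,3,4,3,2&2,4,4,6,4,2\\
\mathfrak e_7&2,3,4,6,5,4,3&4,4,6,8,6,4,2\\
\mathfrak e_8&\rho_L=\rho_A&4,6,8,12,10,8,6,4
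\end{array}$$

\begin{thm}
The minimal uniton numbers of the exceptional groups and of their symmetric spaces are those of Table \ref{t2}.
\end{thm}

\begin{table}[!htb]
\begin{tabular}{c|c|c|c}
Target&$\rho_L$, in $\tilde G$&$\rho_A$, in $\tilde G$&$\rho_A$, in $\Ad\tilde G$\\\hline
$G_2$ and $G_2/SO(4)$&6&10&10\\\hline
$F_4$ and $F_4/Sp(3)Sp(1)$&16&22&22\\
$F_4/Spin(9)$&10&12&12\\\hline
$E_6$, $E_6/SU(6)Sp(1)$ and $E_6/Sp(4)$&16&22&22\\
$E_6/Spin(10)U(1)$&14&18&16\\
$E_6/F_4$&10&12&12\\\hline
$E_7$ and $E_7/SU(8)$&30&36&34\\
$E_7/Spin(12)Sp(1)$&24&32&32\\
$E_7/E_6U(1)$&24&26&24\\\hline
$E_8$ and $E_8/Spin(16)$&58&58&58\\
$E_8/E_7Sp(1)$&48&48&48
\end{tabular}
\vspace{.10in}
\caption{Exact minimal uniton numbers in the exceptional cases. Targets are named up to coverings.}\label{t2}
\end{table}

\begin{proof}
The element $2\delta$ is the sum of the positive coroots. Hence $\delta\in Q$ whenever $P/Q$ has odd order, that is, in all cases except $\mathfrak e_7$. For $\mathfrak e_7$, we have $\xi_I\in Q$ if and only if $|I\cap\{2,5,7\}|$ is even, and the only minuscule element is $H_7$. The values for the groups now follow from Theorem \ref{group}.

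For the symmetric spaces we use Theorem \ref{sym}. The algebra $\g_2$ has only one class of involutions. For $\mathfrak f_4$, the admissible sets of $F_4/Spin(9)$ are $\{3\}$, $\{4\}$ and $\{3,4\}$ \cite{CP}, and so $S$ is admissible for the other space.

For the algebras $\mathfrak e_k$, normalize the inner product so that $(H_i,H_j)$ is the inverse of the Cartan matrix. Two elements $\xi,\xi'\in P$ define conjugate inner involutions if and only if $\xi'\in w\xi+2P$ for some $w$ in the Weyl group. Setting $J=S\setminus I$, we have $r_\rho(\xi_I)=r_\rho(\delta)-r_\rho(\xi_J)$ and
\begin{equation}\label{norm}
|\xi_I|^2-|\delta|^2=\sum_{j\in J}\big(|H_j|^2-2(\delta,H_j)\big)+2\sum_{i<j\text{ in }J}(H_i,H_j).
\end{equation}

\emph{Inner involutions of $\mathfrak e_6$.} The number $3|\xi|^2$ modulo $4$ is an invariant of the conjugacy class. It is $0$ for $H_1$, which gives $E_6/Spin(10)U(1)$, and $2$ for $H_2$, which gives $E_6/SU(6)Sp(1)$. As $|\delta|^2=78$, the set $S$ is admissible for the second space. After multiplication by $3$, each term of the first sum in \eqref{norm} is divisible by $4$. The number $3(H_i,H_j)$ is odd exactly for the pairs
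$$\{1,2\},\ \{1,3\},\ \{2,4\},\ \{2,6\},\ \{5,6\}.$$
So a non-empty $I$ is admissible for the first space if and only if $J$ contains an odd number of these pairs. Then $r_{\rho_L}(\xi_J)\geq4$ and $r_{\rho_A}(\xi_J)\geq6$, with equalities for $J=\{1,2\}$. For this $J$ we have $\xi_I\notin Q$, and each of the minuscule elements $H_1$, $H_6$ adds $2$ in both representations. This gives $14$, $18$ and $16$.

\emph{Outer involutions of $\mathfrak e_6$.} Every admissible set contains $I_0=\{1,3,5,6\}$. The set $I_0$ gives $E_6/F_4$, and $\xi_{I_0}\in Q$. Let $\{i,j\}=\{2,4\}$ and suppose that $i\in I$. The reflection in $\alpha_i$ produces another chamber preserved by $\sigma$, in which $X_j$ is replaced by a multiple of $[X_i,X_j]$. This adds $j$ to $I$ or removes it. Hence the three sets strictly containing $I_0$ give the same space, which must be $E_6/Sp(4)$.

\emph{Involutions of $\mathfrak e_7$.} The elements $H_1$, $H_2$ and $H_7$ give $E_7/Spin(12)Sp(1)$, $E_7/SU(8)$ and $E_7/E_6U(1)$, respectively. The class in $P/Q$ is an invariant. So a non-empty $I$ is admissible for the first space if and only if $|J\cap\{2,5,7\}|$ is odd, and the best choice is $J=\{7\}$.

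For $\xi\notin Q$ and $\nu\in P$, one of $\nu$ and $\xi+\nu$ lies in $Q$, so that
$$|\xi+2\nu|^2-|\xi|^2=4(\xi+\nu,\nu)\in4\Z.$$
Since $|H_2|^2=7/2$ and $|H_7|^2=3/2$, the other two spaces are distinguished by $|\xi|^2$ modulo $4$. As $|\delta|^2=399/2$, the set $S$ is admissible for $E_7/SU(8)$.

For $J=\{1,3\}$, the value of \eqref{norm} is $-86$. Thus $I$ is admissible for $E_7/E_6U(1)$, with $r_{\rho_L}(\xi_J)=6$ and $r_{\rho_A}(\xi_J)=10$. The non-empty sets $J$ with $|J\cap\{2,5,7\}|$ even for which one of these two numbers is smaller are
$$\{1\},\ \{3\},\ \{4\},\ \{6\},\ \{1,6\},\ \{2,7\},\ \{5,7\}.$$
For them, \eqref{norm} equals $-32$, $-60$, $-84$, $-48$, $-76$, $-68$ and $-88$, so they all give $E_7/SU(8)$. Hence $J=\{1,3\}$ is the best choice. In $\tilde E_7$ we must add $H_7$, and we obtain $24$, $26$ and $24$.

\emph{Involutions of $\mathfrak e_8$.} The invariant $|\xi|^2$ modulo $4$ is $0$ for $H_1$, which gives $E_8/Spin(16)$, and $2$ for $H_8$, which gives $E_8/E_7Sp(1)$. The number $|\delta|^2=620$ and all the terms of the first sum in \eqref{norm} are divisible by $4$. So $S$ is admissible for the first space, and $I$ is admissible for the second if and only if $\sum_{i<j\text{ in }J}(H_i,H_j)$ is odd. This holds for $J=\{1,2\}$, where $(H_1,H_2)=5$ and $r_{\rho_A}(\xi_J)=10$. The only set with at least two elements and a smaller value is $\{1,8\}$, and $(H_1,H_8)=2$. This gives $48$.
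\end{proof}

\begin{rem}
For the groups with trivial centre and their inner symmetric spaces, Table \ref{t2} agrees with Tables 3 and 4 of \cite{CP}. Each of its entries is attained by one of the spheres $\varphi_I$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{BG} F. E. Burstall and M. A. Guest, \emph{Harmonic two-spheres in compact symmetric spaces, revisited}, Math. Ann. 309 (1997), 541--572.

\bibitem{CPg2} N. Correia and R. Pacheco, \emph{Harmonic maps of finite uniton number into $G_2$}, Math. Z. 271 (2012), 13--32.

\bibitem{CPsu} N. Correia and R. Pacheco, \emph{Extended solutions of the harmonic map equation in the special unitary group}, Q. J. Math. 65 (2014), 637--654.

\bibitem{CP} N. Correia and R. Pacheco, \emph{Harmonic maps of finite uniton number and their canonical elements}, Ann. Global Anal. Geom. 47 (2015), 335--358; arXiv:1405.3888.

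\bibitem{CPout} N. Correia and R. Pacheco, \emph{Harmonic spheres in outer symmetric spaces, their canonical elements and Weierstrass-type representations}, Manuscripta Math. 152 (2017), 399--432.

\bibitem{DS} Y. Dong and Y. Shen, \emph{Factorization and uniton numbers for harmonic maps into the unitary group $U(N)$}, Sci. China Ser. A 39 (1996), 589--597.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

\bibitem{DW} J. F. Dorfmeister and P. Wang, \emph{Harmonic maps of finite uniton type into inner symmetric spaces}, arXiv:1305.2514.

\bibitem{EMQ} J.-H. Eschenburg, A.-L. Mare and P. Quast, \emph{Pluriharmonic maps into outer symmetric spaces and a subdivision of Weyl chambers}, Bull. London Math. Soc. 42 (2010), 1121--1133.

\bibitem{FS} M. J. Ferreira and B. A. Sim\~oes, \emph{Explicit construction of harmonic two-spheres into the complex Grassmannian}, arXiv:1007.4143.

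\bibitem{Fr} E. Frenkel, \emph{Opers on the projective line, flag manifolds and Bethe Ansatz}, arXiv:math/0308269.

\bibitem{FG} E. Frenkel and D. Gaitsgory, \emph{Local geometric Langlands correspondence and affine Kac--Moody algebras}, arXiv:math/0508382.

\bibitem{Gu} M. A. Guest, \emph{An update on harmonic maps of finite uniton number, via the zero curvature equation}, arXiv:math/0105110.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Jo} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88 (1984), 238--278.

\bibitem{Pa} R. Pacheco, \emph{Harmonic two-spheres in the symplectic group $Sp(n)$}, Internat. J. Math. 17 (2006), 295--311.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Se} G. Segal, \emph{Loop groups and harmonic maps}, in: Advances in homotopy theory, London Math. Soc. Lecture Note Ser. 139, Cambridge University Press, 1989, 153--164.

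\bibitem{St} J. R. Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998), 340--364.

\bibitem{SW} M. Svensson and J. C. Wood, \emph{Filtrations, factorizations and explicit formulae for harmonic maps}, Comm. Math. Phys. 310 (2012), 99--134.

\bibitem{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\bibitem{Zh} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, arXiv:1603.05593.

\end{thebibliography}

\end{document}
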